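# Exact threshold exponents for the locally driven Kardar–Parisi–Zhang equation with an anisotropic nonlinearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the threshold behaviour of the deterministic Kardar–Parisi–Zhang (KPZ) equation with a local force $f$, in dimension $d\ge3$, for every smooth uniformly convex nonlinearity. No Cole–Hopf transformation is used. The far field at the critical force is the logarithm of an explicit quadratic form. Above threshold the velocity scales as $(f-f_c)^\alpha$, where $\alpha=\max(1,2/\sigma)$ and $\sigma$ is fixed by an eigenvalue problem on the sphere. The known value $\sigma=d-2$ occurs only when the nonlinearity is isotropic at small slopes. As the anisotropy varies, $\sigma$ takes every value in $(0,d-2]$. Any anisotropy therefore removes the mean-field exponent in $d=4$, and arbitrarily large exponents occur in every dimension $d\ge3$.

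## 1. Introduction

We study an initially flat interface driven by a localized force,

$$\partial_t h=\Delta h+H(\nabla h)+fV(x),\qquad h(x,0)=0,\qquad x\in\mathbb R^d,\ d\ge3. \tag{1}$$

Here $f\ge0$, and $V\ge0$ is smooth, compactly supported and not identically zero. The nonlinearity is smooth and satisfies

$$H(0)=0,\qquad \nabla H(0)=0,\qquad 2kI\le D^2H\le 2KI$$

with constants $0<k\le K$.

Newman and Kallabis [1] solved the case $H(p)=|p|^2$ by the Cole–Hopf transformation. They obtained a critical force $f_c$, a logarithmic distortion inside a critical radius, and a velocity exponent equal to $2/(d-2)$ for $2<d<4$ and to $1$ for $d>4$. They concluded that the upper critical dimension is 4. Their case is equivalent to a Schrödinger threshold problem, treated rigorously by Klaus and Simon [2].

That transformation requires the tensor of the nonlinearity to be proportional to the diffusion tensor. Anisotropic growth [3,4] violates this condition. One can normalize the diffusion tensor to the identity, as in (1), but a matrix

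$$A=\tfrac12D^2H(0)$$

then remains.

Outside the linearizable case, Ichihara [5,6] developed a criticality theory for the stationary problem. It gives a critical force and, for $H=c(x)|p|^2$, places the critical profile between two multiples of $\log|x|$. Chasseigne and Ichihara treated superquadratic nonlinearities and, with an added drift, the large-force limit [7]. Castillo and Majdoub [8] recently gave criteria separating bounded from growing solutions for $H=|p|^q$. To our knowledge, neither the threshold exponent nor the critical profile has been found for anisotropic $A$. We obtain both.

Let $\lambda_1\le\dots\le\lambda_d$ be the eigenvalues of $A$. Define $a>0$, $M$ and $q$ by

$$\sum_{i=1}^d\frac1{2+a\lambda_i}=1,\qquad M=(2I+aA)^{-1},\qquad q(x)=x\cdot Mx. \tag{2}$$

The sum decreases from $d/2$ to $0$ as $a$ increases, so $a$ is unique. Let $E(s)$ be the lowest eigenvalue of the operator

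$$\mathcal S_s=-\Delta_S+\frac{2(1+s)}{q(\theta)}$$

on the unit sphere. We shall show that

$$\gamma(s)=(s+2)(s+d)-E(s) \tag{3}$$

has exactly one positive zero, which we call $\sigma=\sigma(A)$.

**Theorem 1 (velocity).** *The limit $v(f)=\lim_{t\to\infty}h(0,t)/t$ exists. There is $f_c\in(0,\infty)$ such that $v=0$ for $f\le f_c$ and $v>0$ for $f>f_c$. As $\delta=f-f_c\searrow0$,*

$$v\sim C\begin{cases}\delta^{2/\sigma},&\sigma<2,\\ \delta/\log(1/\delta),&\sigma=2,\\ \delta,&\sigma>2,\end{cases}$$

*where $C=C(H,V)\in(0,\infty)$ and $\sim$ means that the ratio tends to one.*

**Theorem 2 (profile).** *For $f>f_c$, the difference $h(x,t)-h(0,t)$ converges locally uniformly as $t\to\infty$ to a function $U_v(x)$. Put $R_c=v^{-1/2}$. As $f\searrow f_c$ and $|x|\to\infty$ with $|x|/R_c$ bounded,*

$$U_v(x)=-\frac a2\log q(x)+c_0+Z(x/R_c)+o(1).$$

*Here $c_0$ is a constant. The continuous function $Z$ depends only on $A$, vanishes at $0$, and satisfies $Z(y)\sim-(y\cdot A^{-1}y)^{1/2}$ as $|y|\to\infty$.*

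**Theorem 3 (exponent).**

*(a) One has*

$$a\lambda_1\le\sigma\le\sigma_+:=(d+2)\frac{1-2\operatorname{tr}M^2}{1+2\operatorname{tr}M^2}\le d-2,$$

*and $\sigma=d-2$ if and only if $A$ is a multiple of $I$.*

*(b) $\sigma-2$ has the sign of $2a-\operatorname{tr}A^{-1}$.*

*(c) $\sigma$ is real analytic in $A$ and takes every value in $(0,d-2]$.*

*(d) If $A=I+\varepsilon P$ with $P$ symmetric and traceless, then*

$$\sigma=d-2-\frac{4(d-1)(d-2)^2}{d^2(d+2)}\,\varepsilon^2\operatorname{tr}P^2+O(\varepsilon^3).$$

Section 2 solves the scale-invariant problem and constructs the critical profile. Sections 3 and 4 treat the velocity and the spatial profiles. Section 5 proves Theorem 3 and discusses the upper critical dimension. Two constructions are deferred to the Appendix.

## 2. Definition and reformulation of the model

Write $r=|x|$, $\theta=x/r$ and $F[u]=\Delta u+H(\nabla u)$. A function is a supersolution of $F=v$ if $F[u]\le v$, and a subsolution if $F[u]\ge v$. The letters $c,C$ denote positive constants.

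Problem (1) has a unique smooth solution whose gradient is bounded on finite time intervals, and the comparison principle holds in this class. Besides standard regularity theory [9,10], we use two classical estimates.

**(G) Gradient bound.** If $F[u]=G$ in $B_{2R}(x)$, then

$$|\nabla u(x)|\le C\big(R^{-1}+\|G\|_\infty^{1/2}+\|\nabla G\|_\infty^{1/3}\big).$$

This is Bernstein's estimate (compare [11]). The function $w=|\nabla u|^2$ satisfies $\Delta w+\nabla H\cdot\nabla w\ge\frac2d(H-G)^2+2\nabla u\cdot\nabla G$, and one evaluates this at a maximum of $\zeta^2w$ for a cutoff $\zeta$.

**(O) Decay of oscillation.** Let $\Delta g+\beta\cdot\nabla g=e$ in a bounded domain $\Omega$, and let $\Omega'\subset\Omega$ be compact. Harnack's inequality gives

$$\operatorname{osc}_{\Omega'}g\le\vartheta\operatorname{osc}_\Omega g+C\|e\|_\infty,$$

where $\vartheta<1$ and $C$ depend only on $\Omega$, $\Omega'$ and a bound on $\beta$.

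### 2.1 The scale-invariant solution

Put $u_*=-\frac a2\log q$. By (2), $\operatorname{tr}M=1$ and $M(2I+aA)M=M$. Hence, for $x\ne0$,

$$\Delta u_*+\nabla u_*\cdot A\nabla u_*=\frac a{q^2}\big[-q\operatorname{tr}M+x\cdot M(2I+aA)Mx\big]=0. \tag{4}$$

The linearization about this exact solution is

$$L_*=\Delta+b_*\cdot\nabla,\qquad b_*=2A\nabla u_*=-\frac{2aAMx}{q}=\frac{4Mx-2x}{q}.$$

Although $b_*$ need not be a gradient, $L_*$ reduces to a self-adjoint operator on homogeneous functions. Let $\varphi$ be homogeneous of degree $s$, and $X$ homogeneous of degree $-d-s$. Using $\Delta q=2$ and Euler's relation, we find

$$qL_*\varphi=\Delta(q\varphi)-2(1+s)\varphi,\qquad L_*^\dagger(qX)=q\Delta X-2(1+s)X, \tag{5}$$

where $L_*^\dagger m=\Delta m-\operatorname{div}(b_*m)$.

Let $\chi_s>0$ be the ground state of $\mathcal S_s$. Define

$$\varphi_s=r^{s+2}\chi_s(\theta)/q(x),\qquad m_s=r^{-d-s}\chi_s(\theta)\,q(x).$$

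These functions have degrees $s$ and $2-d-s$, and (5) gives

$$L_*\varphi_s=\gamma(s)r^{-2}\varphi_s,\qquad L_*^\dagger m_s=\gamma(s)r^{-2}m_s. \tag{6}$$

On the sphere $\Delta_Sq=2-2dq$. Thus $\chi_0\propto q$, $E(0)=2d$ and $\gamma(0)=0$. The spherical averages of $q$ and $q^2$ are

$$\langle q\rangle=\frac1d,\qquad\langle q^2\rangle=\frac{1+2\operatorname{tr}M^2}{d(d+2)},$$

so $\gamma'(0)=d+2-2\langle q\rangle/\langle q^2\rangle=-\sigma_+$. The eigenvalues of $M$ lie in $(0,\frac12)$ and sum to one. Hence $\operatorname{tr}M^2<\frac12$ and $\sigma_+>0$.

By the Rayleigh principle $E$ is concave. Therefore $\gamma$ is strictly convex and

$$\gamma(s)\ge s(s-\sigma_+). \tag{7}$$

It follows that $\gamma$ has a unique positive zero $\sigma\le\sigma_+$. It is negative on $(0,\sigma)$ and positive outside $[0,\sigma]$.

### 2.2 The critical profile

It is convenient to prescribe the velocity and solve for the force.

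**Lemma 1.** *Let $v\ge0$ and $\operatorname{supp}V\subset B_{R_0}$. Suppose that $u_\pm$ are smooth on $\{r\ge R_0\}$, tend to $-\infty$, and satisfy $F[u_+]\le v\le F[u_-]$ and $\sup(u_--u_+)<\infty$. Then there are $f\ge0$ and a smooth $u$ on $\mathbb R^d$ with*

$$F[u]+fV=v,\qquad u(0)=0.$$

*The force $f$ is bounded uniformly for $v\le1$. For every $R\ge R_0$,*

$$u-u_+\le\max_{r=R}(u-u_+),\qquad u-u_-\ge\min_{r=R}(u-u_-)\qquad\text{on }\{r\ge R\}. \tag{8}$$

The proof is in Appendix A. Apply the lemma with $v=0$ and $u_\pm=u_*\mp\varphi_{-1/2}$. Since $H(p)=p\cdot Ap+O(|p|^3)$, equations (4) and (6) give

$$F[u_\pm]=\mp\gamma(-\tfrac12)r^{-2}\varphi_{-1/2}+O(r^{-3}).$$

This has the required sign for $r\ge R_0$ if $R_0$ is large.

Call the resulting pair $(f_c,U)$. We have $f_c>0$, since otherwise $U\to-\infty$ would contradict the strong maximum principle.

By (8), $g=U-u_*$ is bounded for $r\ge R_0$, and

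$$\omega(R):=\operatorname{osc}_{r\ge R}g\le\operatorname{osc}_{r=R}g+CR^{-1/2}.$$

By (G), $\nabla U=O(1/r)$. Hence $\Delta g+\beta\cdot\nabla g=O(r^{-3})$ with $\beta=O(1/r)$. Applying (O) to the rescaled annulus $R<r<4R$ and the sphere $r=2R$ gives

$$\omega(2R)\le\vartheta\,\omega(R)+CR^{-1/2}. \tag{9}$$

Iteration yields a constant $c_0$ and $\eta\in(0,\frac12)$ with $g-c_0=O(r^{-\eta})$. Rescaled Schauder estimates then give

$$\nabla^j(U-u_*-c_0)=O(r^{-j-\eta}),\qquad j=0,1,2. \tag{10}$$

Let $L=\Delta+b\cdot\nabla$ with $b=\nabla H(\nabla U)$. By (10), $b-b_*=O(r^{-1-\eta})$ and $\operatorname{div}(b-b_*)=O(r^{-2-\eta})$. Thus

$$L\varphi_s=(\gamma(s)+O(r^{-\eta}))r^{-2}\varphi_s,\qquad L^\dagger m_s=(\gamma(s)+O(r^{-\eta}))r^{-2}m_s. \tag{11}$$

**Lemma 2.** *There is a smooth $m>0$ on $\mathbb R^d$ with $L^\dagger m=0$ and $m/m_\sigma\to1$ at infinity.*

The proof is in Appendix B. The mass $N(R)=\int_{B_R}m$ grows like $R^{2-\sigma}$ if $\sigma<2$, grows like $\log R$ if $\sigma=2$, and stays bounded if $\sigma>2$. These alternatives produce the three cases of Theorem 1.

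Finally, for any smooth $z$,

$$F[U+z]+f_cV=Lz+Q,\qquad k|\nabla z|^2\le Q\le K|\nabla z|^2, \tag{12}$$

where $Q=H(\nabla U+\nabla z)-H(\nabla U)-b\cdot\nabla z$.

## 3. Velocity–force characteristics

### 3.1 Moving profiles

Fix $s=\min(1,3\sigma/4)$. Then $0<s<\sigma$, and $2s>\sigma$ whenever $\sigma<2$. By (11) we can choose $R_1\ge2R_0$ so that $L\varphi_s\le-cr^{s-2}$ for $r\ge R_1$.

For $v>0$ put $\rho=\sqrt v\,r$ and $\psi=\sqrt{1+\rho^2}-1$. Since $b\cdot x$ is bounded, $|L\psi|\le Cv$. Consider

$$u_+=U-c_1\psi,\qquad u_-=U-C_1\psi-C_2v^{s/2}\varphi_s.$$

For $r\ge R_1$, equation (12) gives $F[u_+]\le(Cc_1+Kc_1^2)v$. This is at most $v$ for small $c_1$. The radial derivatives of $\psi$ and $\varphi_s$ are both positive, so (12) also gives

$$F[u_-]\ge v\Big(-CC_1+cC_2\rho^{s-2}+\tfrac k2C_1^2\,\mathbf 1_{\rho\ge1}\Big).$$

Choosing first $C_1$ and then $C_2$ large makes this at least $v$. None of these constants depends on $v$.

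Lemma 1, with $R_1$ in place of $R_0$, now provides $(f_v,U_v)$ with $F[U_v]+f_vV=v$ and $U_v(0)=0$. Put $z=U_v-U$ and $\delta=f_v-f_c$. Then

$$Lz+Q+\delta V=v, \tag{13}$$

and (8) gives, for $r\ge R_1$,

$$\min_{r\le R_1}z-C(\rho^s+\rho)\le z\le\max_{r\le R_1}z+Cv-c_1\psi. \tag{14}$$

For $v\le1$, estimate (G) bounds $\nabla z$ uniformly. Since $z(0)=0$, the function $z$ is also uniformly bounded on $B_{R_1}$.

### 3.2 The threshold law

For $j>0$, the function $e^{jz}$ and its gradient decay exponentially. Hence $\int m\,Le^{jz}=0$, which by (13) reads

$$\delta\int Ve^{jz}m=\int e^{jz}\big(v-Q+j|\nabla z|^2\big)m. \tag{15}$$

Taking $j=k$ and $j=K$ gives

$$v\,\frac{\int e^{Kz}m}{\int Ve^{Kz}m}\le\delta\le v\,\frac{\int e^{kz}m}{\int Ve^{kz}m}. \tag{16}$$

Let $v\to0$ and write $R_c=v^{-1/2}$. By (14), $z$ is bounded on $B_{R_c}$, and $z\le C-c\rho$ everywhere. Both numerators are therefore comparable to $N(R_c)$, and both denominators to $1$. Thus

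$$c\,vN(R_c)\le\delta\le C\,vN(R_c). \tag{17}$$

This gives the exponents. In particular $0<\delta\le Cv^{s/2}$.

To obtain the amplitudes we sharpen (14). Let $\omega_1$ be the oscillation of $z$ on $\overline B_{R_1}$. By (14), its oscillation on $B_{2R_1}$ is at most $\omega_1+Cv^{s/2}$. Equation (13) has the form $\Delta z+\beta\cdot\nabla z=v-\delta V$ with bounded $\beta$. So (O) gives $\omega_1\le\vartheta\omega_1+Cv^{s/2}$, whence $\omega_1\le Cv^{s/2}$. Consequently, on all of $\mathbb R^d$,

$$|z|\le C(v^{s/2}+\rho^s+\rho),\qquad z\le C-c\rho,\qquad|\nabla z|\le Cv^{s/2}(1+r)^{s-1}+C\sqrt v. \tag{18}$$

For $r\le R_c$, the gradient bound follows from interior estimates on balls of radius comparable to $1+r$, where $|\beta|\le C/(1+r)$ by (G). For $r\ge R_c$, it follows directly from (G).

Both denominators in (16) now tend to $\int Vm$. If $\sigma>2$, both numerators tend to $\int m$ by dominated convergence.

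If $\sigma=2$, both numerators are asymptotic to $N(R_c)$. Indeed, $|z|\le C\varepsilon^s+o(1)$ on $B_{\varepsilon R_c}$. The rest of space contributes $O(1+\log(1/\varepsilon))$, whereas $N(R_c)\to\infty$. Hence

$$\delta\int Vm\sim\begin{cases}v\int m,&\sigma>2,\\[1mm] \tfrac12\,v\log(1/v)\int_{S^{d-1}}m_\sigma,&\sigma=2.\end{cases}\tag{19}$$

The amplitude for $\sigma<2$ is obtained in Section 4.2.

### 3.3 Selection by the flat initial condition

Let $f=f_v$ for any $v>0$, and put $\xi=U_v+vt$. This function solves the evolution equation, so $h\ge\xi-\sup U_v$.

For an upper bound take $\Theta(\xi)=k^{-1}\log(1+e^{k\xi})$. It is positive and satisfies $\Theta''=k\Theta'(1-\Theta')$. With $p=\nabla U_v$,

$$\partial_t\Theta-F[\Theta]-fV=\Theta'H(p)-H(\Theta'p)-\Theta''|p|^2-(1-\Theta')fV.$$

Uniform convexity gives $\Theta'H(p)-H(\Theta'p)\ge k\Theta'(1-\Theta')|p|^2$. The right side is therefore at least $-(1-\Theta')fV\ge-C_ve^{-kvt}$. This error is integrable in time, so comparison gives $h\le\Theta(\xi)+C_v$. Altogether,

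$$|h-vt-U_v|\le C_v+|U_v|. \tag{20}$$

Thus the velocity at force $f_v$ exists and equals $v$.

It remains to see that every $f>f_c$ is some $f_v$. By comparison and convexity of $H$, the solution $h$ is nonnegative, nondecreasing in $f$, and convex in $f$. The finite function $\bar v(f)=\limsup_{t\to\infty}h(0,t)/t$ has the same properties.

By (17), $f_v>f_c$ for small $v$ and $f_v\to f_c$ as $v\to0$. So $\bar v$ vanishes on $[0,f_c]$ and is positive beyond $f_c$. By convexity it is strictly increasing on $[f_c,\infty)$. Given $f>f_c$, set $v=\bar v(f)$. Then $\bar v(f_v)=\bar v(f)$, so $f=f_v$.

Inverting (19) proves Theorem 1 for $\sigma\ge2$.

## 4. Spatial profiles

We first show that the interface converges to $U_v$. Fix $v>0$ and put

$$L_v=\Delta+\nabla H(\nabla U_v)\cdot\nabla,\qquad Y=1+\sup U_v-U_v.$$

Convexity gives $H(p)\le p\cdot\nabla H(p)$, so $L_vY\le fV-v$. Since $\nabla U_v$ is bounded, $L_vY^2\le C_v-2vY$. By the Foster–Lyapunov criterion [12], the diffusion generated by $L_v$ has an invariant probability $\pi$ with $\int Y\,d\pi<\infty$. Ellipticity makes its density continuous and positive.

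The function $w=h-vt-U_v$ satisfies $\partial_tw\ge L_vw+k|\nabla w|^2$. Itô's formula along the stationary diffusion gives

$$k\int_0^T\!\!\int|\nabla w|^2\,d\pi\,dt\le\int\big(w(\cdot,T)-w(\cdot,0)\big)\,d\pi.$$

By (20), the right side is bounded uniformly in $T$. Also by (20), interior parabolic estimates make $\nabla w$ uniformly continuous on $B_R\times[1,\infty)$ for each $R$. Hence $\nabla w\to0$ locally uniformly, and $h(x,t)-h(0,t)\to U_v(x)$.

### 4.1 The outer region

Put $Z_v(y)=z(R_cy)$. By (18) and elliptic regularity, these functions are precompact in $C^2_{\rm loc}(\mathbb R^d\setminus\{0\})$ as $v\to0$. By (10) and (13), every limit $Z$ satisfies

$$L_*Z+\nabla Z\cdot A\nabla Z=1,\qquad|Z|\le C(|y|^s+|y|),\qquad Z\le C-c|y|. \tag{21}$$

We claim that every solution of (21) is asymptotic to $-D$, where $D(y)=(y\cdot A^{-1}y)^{1/2}$. Note that $\nabla D\cdot A\nabla D=1$ and $0\le\Delta D\le C/D$. By (4), $W=u_*+Z$ solves

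$$\Delta W+\nabla W\cdot A\nabla W=1.$$

Fix $\varepsilon\in(0,1)$. For large $T$, the bounded function $-(1-\varepsilon)T(1-e^{-D/T})$ is a supersolution, because it makes the left side at most $C/T+(1-\varepsilon)^2$. Since $W\to-\infty$, we may compare on $\{D\ge1\}$. Letting $T\to\infty$ gives $W\le C-(1-\varepsilon)D$ there.

Similarly, $-(1+\varepsilon)D-D^2/T$ is a subsolution on a fixed region $\{D\ge D_\varepsilon\}$ for all large $T$. It lies below $W$ near infinity. Comparison and $T\to\infty$ give $W\ge-C_\varepsilon-(1+\varepsilon)D$. This proves the claim.

Now let $Z_1,Z_2$ solve (21), and let $0<\tau<1$. Then $\tau Z_1$ is a strict supersolution. The difference $\tau Z_1-Z_2$ tends to $0$ at the origin and, by the claim, to $+\infty$ at infinity. It cannot have a negative interior minimum, so $Z_2\le\tau Z_1$. Letting $\tau\to1$ and exchanging the indices proves uniqueness.

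Thus $Z$ depends only on $A$, and $Z_v\to Z$. By (18), the convergence is uniform on bounded sets, including the origin. Together with (10), this proves Theorem 2.

### 4.2 The inner region and the amplitude

For $1\ll r\ll R_c$, the profile is $-\frac a2\log q+c_0+o(1)$. Its leading level sets are the ellipsoids of $M$. Far outside $R_c$, the scaling profile instead follows the ellipsoids of $A^{-1}$. Apart from the logarithm at $\sigma=2$, the critical radius diverges as $\delta^{-\nu}$ with $\nu=1/\min(\sigma,2)$.

Suppose now that $\sigma<2$. Take $j=k$ in (15), substitute $x=R_cy$, and divide by $v^{\sigma/2}$. By Lemma 2 and (18), the integrand on the right is bounded by

$$C|y|^{2-d-\sigma}\big(1+|y|^{2s-2}\big)e^{-c|y|}.$$

This is integrable because $\sigma<2$ and $2s>\sigma$. Dominated convergence gives

$$\frac{\delta}{v^{\sigma/2}}\int Vm\ \longrightarrow\ J:=\int e^{kZ}\big(1-\nabla Z\cdot(A-kI)\nabla Z\big)m_\sigma\,dy.$$

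The limit is positive by (17). Hence $v\sim(\delta\int Vm/J)^{2/\sigma}$, which completes the proof of Theorem 1. ∎

## 5. Applications to the upper critical dimension

We first prove Theorem 3. Let $\varphi>0$ be homogeneous of any degree $s$. Multiplying the first identity in (5) by $\chi_s$ and integrating over the sphere gives

$$\gamma(s)\int_Sq\varphi\chi_s=\int_Sq\chi_s\,L_*\varphi. \tag{22}$$

(a) The bound $\sigma\le\sigma_+$ follows from (7). Since $\operatorname{tr}M^2\ge1/d$, we have $\sigma_+\le d-2$, with equality only for $M=I/d$. In that case $E(s)=2d(1+s)$ and $\gamma(s)=s(s-d+2)$, so $\sigma=d-2$.

For the lower bound take $\varphi=e^{-\lambda_1u_*}$, which has degree $a\lambda_1$. By (4),

$$L_*\varphi=\lambda_1\varphi\big(\lambda_1|\nabla u_*|^2-\nabla u_*\cdot A\nabla u_*\big)\le0.$$

So (22) gives $\gamma(a\lambda_1)\le0$, and hence $a\lambda_1\le\sigma$.

(b) For $\varphi=x\cdot A^{-1}x$ we have $L_*\varphi=2\operatorname{tr}A^{-1}-4a$. By (22), $\gamma(2)$ has the sign of this constant.

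(c) The eigenvalue $E(s)$ is simple and $\gamma'(\sigma)>0$. Analytic perturbation theory and the implicit function theorem give analyticity.

Every symmetric $M$ with trace one and eigenvalues in $(0,\frac12)$ arises from $A=M^{-1}-2I$, with $a=1$. Let two eigenvalues of $M$ tend to $\frac12$. Then $\sigma_+\to0$, so $\sigma\to0$. The positive definite matrices form a connected set, so $\sigma$ takes every value in $(0,d-2]$.

(d) Write $q=(1+g)/d$ on the sphere, where $g=\theta\cdot(dM-I)\theta$ satisfies $-\Delta_Sg=2dg$. Equation (2) gives $a=d-2+O(\varepsilon^2)$ and $dM-I=-\frac{d-2}d\varepsilon P+O(\varepsilon^2)$. Hence

$$\langle g^2\rangle=\frac{2(d-2)^2}{d^3(d+2)}\varepsilon^2\operatorname{tr}P^2+O(\varepsilon^3).$$

The potential in $\mathcal S_s$ is $2d(1+s)(1-g+g^2)+O(\varepsilon^3)$. Second-order perturbation theory gives

$$E(s)=2d(1+s)\big(1-s\langle g^2\rangle\big)+O(\varepsilon^3).$$

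Therefore $\sigma=d-2-2d(d-1)\langle g^2\rangle+O(\varepsilon^3)$, as claimed. ∎

The consequences for $\alpha=\max(1,2/\sigma)$ are collected in Table I.

**Table I.** Dependence of the velocity exponent on $A$.

| $d$ | $\alpha$ for isotropic $A$ | Range of $\alpha$ over all $A$ | When $v\sim C\delta$ |
|---|---|---|---|
| $3$ | $2$ | $[2,\infty)$ | never |
| $4$ | $1$, with a logarithm | $[1,\infty)$ | never |
| $\ge5$ | $1$ | $[1,\infty)$ | exactly when $\operatorname{tr}A^{-1}<2a$ |

In $d=4$, every anisotropy gives $\alpha>1$. For weak anisotropy,

$$\alpha=1+\tfrac14\varepsilon^2\operatorname{tr}P^2+O(\varepsilon^3).$$

In $d=5$, take $A=\operatorname{diag}(\lambda,1,1,1,1)$. Substituting $\frac12\operatorname{tr}A^{-1}$ into the decreasing sum in (2) shows that $\sigma>2$ exactly when

$$\frac2{5+4\lambda}+\frac{8\lambda}{1+8\lambda}>1,$$

that is, when $\lambda>\frac14$. For $\lambda<\frac14$ the exponent exceeds one.

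No dimension is large enough to give mean-field behaviour for all $A$. It does return in high dimension if the anisotropy is bounded. Indeed, (2) implies $a\lambda_d\ge d-2$, so part (a) gives $\sigma>2$ whenever $d>2+2\lambda_d/\lambda_1$.

## 6. Conclusions

The velocity law and the logarithmic profile of [1] are the isotropic case of a family of exact results indexed by the Hessian of $H$ at zero slope. The exponents do not depend on the shape of the force or on higher-order terms in $H$. They do vary continuously with the anisotropy, and isotropy gives the smallest possible velocity exponent.

Our results concern the deterministic equation. For the lattice directed polymer with bulk disorder, Lacoin [13] has proved that the free energy vanishes faster than any power at the transition. The exponents above should therefore not be read as those of the noisy equation. We have not treated indefinite $A$ or time-dependent forces.

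## Appendix A. Proof of Lemma 1

On a large ball $B_n$, consider $F[u]+fV=v$ with boundary values $u_+$.

For $f=0$, the constant $\max_{r=n}u_+$ is a supersolution, and $vr^2-C_n$ is a subsolution below it for large $C_n$. The nonlinearity has quadratic growth, so a solution exists between them [14]. It has $u(0)<0$ when $n$ is large.

Solutions are unique and increase with $f$. The linearized Dirichlet problem has no zeroth-order term and is invertible. The implicit function theorem and the standard a priori estimates [9] therefore continue the branch as long as $f$ and $u$ stay bounded.

Fix $\zeta\in C_c^\infty(B_{R_0})$ with $\int V\zeta^2>0$. Testing $\Delta u+k|\nabla u|^2+fV\le v$ against $\zeta^2$ gives

$$\int(fV-v)\zeta^2\le k^{-1}\int|\nabla\zeta|^2.$$

This bounds $f$ independently of $n$, and uniformly for $v\le1$. Then (G) bounds the oscillation of $u$ on $B_{R_0}$.

While $u(0)\le0$, the solution is consequently bounded above on $B_{R_0}$, and hence on $B_n$ by the maximum principle. It is bounded below by the solution at $f=0$. The branch must therefore reach $u(0)=0$.

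At that point, comparison on the annulus gives $u_--C\le u\le u_++C$, with $C$ independent of $n$. A subsequence converges as $n\to\infty$ to an entire solution with the same bounds.

To prove (8), note that convexity and $H(0)=0$ make $(1-\varepsilon)u_+$ a supersolution and $(1+\varepsilon)u_-$ a subsolution. At infinity,

$$u-(1-\varepsilon)u_+\to-\infty,\qquad u-(1+\varepsilon)u_-\to+\infty.$$

Apply the maximum principle on $\{r\ge R\}$ and let $\varepsilon\to0$. ∎

## Appendix B. Proof of Lemma 2

We use the familiar combination of barriers and Harnack's inequality for operators with scale-invariant coefficient bounds (see [15]).

Put $m_\pm=m_\sigma\mp m_{\sigma+\eta/2}$. By (11), there is $R_2\ge R_0$ such that, for $r\ge R_2$,

$$m_\pm>0,\qquad L^\dagger m_+\le0\le L^\dagger m_-,\qquad L^\dagger m_{\sigma/2}\le0.$$

On bounded smooth domains $L^\dagger$ obeys the comparison principle, since it has the same positive principal Dirichlet eigenvalue as $L$.

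Solve $L^\dagger m^{(n)}=-c_nV$ in $B_n$ with zero boundary values. Choose $c_n>0$ so that $\max_{r\le R_2}m^{(n)}=1$. Comparison with the solution in a fixed ball bounds $c_n$. Comparison on the annulus gives $m^{(n)}\le Cm_+$ for $r\ge R_2$.

A subsequence converges to a nonzero $m\ge0$ with $L^\dagger m=-c_\infty V$ and, at infinity,

$$m+r|\nabla m|\le Cr^{2-d-\sigma}.$$

Integrating the equation over $B_R$ gives $c_\infty\int V=O(R^{-\sigma})$. Hence $c_\infty=0$, and $m>0$ by Harnack's inequality.

Compare $m$ with multiples of $m_\pm$, adding $\pm\varepsilon m_{\sigma/2}$ to control infinity, and let $\varepsilon\to0$. For $r\ge R\ge R_2$ this yields

$$\frac m{m_+}\le\max_{r=R}\frac m{m_+},\qquad\frac m{m_-}\ge\min_{r=R}\frac m{m_-}.$$

Thus $g=m/m_\sigma$ lies between positive constants for $r\ge R_2$, and

$$\operatorname{osc}_{r\ge R}g\le\operatorname{osc}_{r=R}g+CR^{-\eta/2}.$$

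By (11), it satisfies $\Delta g+(2\nabla\log m_\sigma-b)\cdot\nabla g=O(r^{-2-\eta})$, with drift $O(1/r)$. The argument leading to (9) shows that $g$ has a positive limit at infinity. Dividing $m$ by this limit finishes the proof. ∎
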